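\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\NC}{\mathrm{NC}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[A rank-one expansion for Jacobian moments]{A rank-one expansion for the Jacobian moments of random neural networks}
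\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the theorem of Mu\c{c}a Cirone, Hamdan and Salvi that the limiting spectral moments of the Jacobian of a random neural network obey a recursion over non-crossing partitions.

The proof isolates one row of a weight matrix inside a trace. The resulting finite identity has the same form as the decomposition of a non-crossing partition along its first block, and a variance computation matches the two. Gaussian, non-Gaussian and sparse weights are treated at once.

The same estimates give the Gaussian process limit and the rate of convergence of the neural tangent kernel, and the moment formula extends to ReLU networks.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Jacobians of randomly initialised networks}
The input-output Jacobian of a feed-forward network is a product of weight matrices and diagonal matrices. Its spectrum is not covered by the classical theory of such products, because the diagonal factors are functions of the weights. Pennington, Schoenholz and Ganguli \cite{PSG} computed the limiting spectrum by assuming that the factors are nonetheless asymptotically free. Their answer was confirmed by Pastur \cite{Pastur} and Yang \cite{Yang} for Gaussian weights, by Collins and Hayase \cite{CH} for orthogonal weights, and by Pastur and Slavin \cite{PS} and Golikov and Yang \cite{GY} for dense non-Gaussian weights. For pruned networks, Dadoun et al.\ \cite{Dadoun} study the operator norm in a model whose diagonal factors are independent of the weights.

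Mu\c{c}a Cirone, Hamdan and Salvi \cite{MHS} proved that all spectral moments converge and gave a recursion for the limits. Their weights may be sparse, with a number of non-zero entries per row that diverges arbitrarily slowly. They expand the network over trees, apply Wick's formula, classify the leading pairings of the resulting graphs, and then compare non-Gaussian and sparse weights with Gaussian ones. The purpose of this paper is to replace these steps by a single induction.

\subsection{Main results}
Fix polynomials $\varphi_1,\varphi_2,\dots$, acting on vectors coordinate by coordinate, and set
\begin{equation}\label{eq:NN}
\Phi_0(\bx)=W_0\bx,\qquad \Phi_{\ell+1}(\bx)=W_{\ell+1}\varphi_{\ell+1}(\Phi_\ell(\bx)).
\end{equation}

\begin{assumption}\label{ass:W}
The $W_\ell$ are independent $N\times N$ matrices. The entries of $W_\ell$ are i.i.d.\ copies of $(Np_N)^{-1/2}\,bZ_\ell$, where $Z_\ell$ has a fixed centred law with variance $1$ and finite moments, $b$ is an independent Bernoulli variable with parameter $p_N\in(0,1]$, and $Np_N\to\infty$.
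\end{assumption}

\begin{assumption}\label{ass:x}
The input $\bx\in\bR^N$ is deterministic, $\langle\bx,\bx\rangle/N\to x^2$, and the moments of $[W_0\bx]_1$ converge to those of $\cN(0,x^2)$.
\end{assumption}

Dense weights correspond to $p_N=1$. The last clause of Assumption \ref{ass:x} is automatic for dense Gaussian weights. For all other weights it holds as soon as $\max_j|[\bx]_j|=o(\sqrt{Np_N})$. This includes inputs with bounded entries, which are the standing hypothesis for non-Gaussian and sparse weights in \cite[Sections 6.1--6.2]{MHS}. That hypothesis is not repeated in the statement of \cite[Theorem 3]{MHS}, but some condition is needed, and ours is sharp. These claims are checked in Section \ref{sec:input}.

Let $\bJ_L=\mathrm{d}(\varphi_L\circ\Phi_{L-1})_{\bx}$, and let $\rho_L$ be the empirical eigenvalue distribution of $\bJ_L\bJ_L^\top$. Define
\[
K_0=x^2,\quad X_\ell\sim\cN(0,K_\ell),\quad K_{\ell+1}=\E\,\varphi_{\ell+1}(X_\ell)^2,\quad \mu_{k,\ell+1}=\E\,\varphi_{\ell+1}'(X_\ell)^{2k}.
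\]
Write $\NC_k$ for the set of non-crossing partitions of $\{1,\dots,k\}$ and $\pi^*$ for the Kreweras complement of $\pi$ (see Definition \ref{def:Gamma}). The following is the main result of \cite{MHS}, their Theorem 3. We do not need their assumption that the weights are symmetric.

\begin{theorem}[Moments of the Jacobian spectrum]\label{thm:main}
Under Assumptions \ref{ass:W} and \ref{ass:x}, for all $k,L\ge1$,
\[
\int t^k\,\mathrm{d}\rho_L(t)\underset{N\to\infty}{\longrightarrow}m_{k,L}\qquad\text{in $L^q$ for every $q<\infty$},
\]
where $m_{k,0}=1$ and
\begin{equation}\label{eq:recursion}
m_{k,L}=\sum_{\pi\in\NC_k}\ \prod_{B\in\pi}\mu_{|B|,L}\prod_{B\in\pi^*}m_{|B|,L-1}.
\end{equation}
\end{theorem}

The proof occupies Sections \ref{sec:estimates} to \ref{sec:proof}. Its only outside ingredients are basic properties of Schatten norms and of classical cumulants. Section \ref{sec:ext}, which the proof does not use, adds a rate of convergence, recovers the other two headline results of \cite{MHS}, and treats non-polynomial activations.

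\subsection{Overview of the method}
Let $w_1,\dots,w_N$ be the rows of $W_\ell$. The $k$-th moment of $\rho_{\ell+1}$ is the normalised trace of $(MA)^k$, where
\[
A=\bJ_\ell\bJ_\ell^\top,\qquad M=\sum_{i=1}^N t_iw_iw_i^\top,\qquad t_i=\varphi'_{\ell+1}([\Phi_\ell(\bx)]_i)^2 .
\]
Pick the $i$-th summand of the first factor $M$, and record which of the other factors $M$ use that same summand. If $r$ factors do so in total, the trace breaks into $t_i^r$ times $r$ quadratic forms in $w_i$. Each form is close to the normalised trace of a shorter product, and averaging $t_i^r$ over $i$ gives $\mu_{r,\ell+1}$. The $r$ factors play the role of a block of $\pi$ in \eqref{eq:recursion}. Crossing partitions never arise, so they need not be estimated. The dependence of $t_i$ on $w_i$ is harmless, since $t_i^r$ multiplies a quantity which is asymptotically constant.

Removing one rank-one term is the method of Marchenko and Pastur \cite{MP}; Yaskov \cite{Yaskov} gives a short version resting only on concentration of quadratic forms. The closest work to ours is that of Pastur and Slavin \cite{PS}, who apply this method to the Jacobian. The matrix $M$, the induction over layers and the observation that the method tolerates dependent $t_i$ all appear there. They obtain weak convergence for dense weights with four moments and bounded activations, through Stieltjes transforms, truncation and a system of functional equations. What we change is to apply the method to words in $M$ and $A$, and to measure errors in Schatten norms. The expansion then terminates and produces \eqref{eq:recursion} directly. There is no equation to solve, and neither sparsity nor unbounded activations call for truncation.

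The combinatorics is standard. Formula \eqref{eq:recursion} gives the moments of a product of free variables, one of which has free cumulants $\mu_{r,L}$, and decomposition along the first block is a basic device of that theory \cite{NS}. We prove the one identity that we need.

\subsection{Notation}
We put $\eps=(Np_N)^{-1/2}$ and take $N$ so large that $N^{-1/2}\le\eps\le1$. Rows of matrices are written as column vectors, and $\tr=N^{-1}\Tr$. For a random $N\times N$ matrix $Y$ and $2\le q<\infty$, let
\[
\|Y\|_q=\big(\E\tr\,(YY^\top)^{q/2}\big)^{1/q}.
\]
This norm increases with $q$. For a random scalar, $\|\cdot\|_q$ is the $L^q$ norm. In both cases we write
\[
Y=\cO(\delta)\ \text{ if }\ \|Y\|_q\le C_q\delta\ \text{ for all } q,\qquad
Y=o(1)\ \text{ if }\ \|Y\|_q\to0\ \text{ for all } q .
\]
Constants never depend on $N$.

\section{Estimates for a single weight matrix}\label{sec:estimates}

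We use four elementary rules.
\begin{itemize}
\item[(R1)] By H\"older's inequality, $\|YY'\|_q\le\|Y\|_{2q}\|Y'\|_{2q}$. Hence the symbols $\cO$ and $o$ add and multiply in the usual way.
\item[(R2)] $\|\tr Y\|_q\le\|\diag Y\|_q\le\|Y\|_q$, where $\diag Y$ is the diagonal part of $Y$. The second inequality holds because $\diag Y$ is the average of $SYS$ over diagonal sign matrices $S$.
\item[(R3)] If $Y=\cO(1)$ has rank at most one, then $\tr Y=\cO(N^{-1/2})$, because $|\Tr Y|\le(\Tr YY^\top)^{1/2}$.
\item[(R4)] A scalar which is $\cO(1)$ and tends to $0$ in probability is $o(1)$, by uniform integrability.
\end{itemize}

In this section and the next, $W$ is one of the matrices of Assumption \ref{ass:W}, with rows $w_1,\dots,w_N$. Its entries are centred, have variance $1/N$, and satisfy
\begin{equation}\label{eq:entries}
\E|W_{11}|^n\le c_n\,\eps^{n-2}/N\qquad(n\ge2).
\end{equation}
Sparsity enters only through this bound.

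\begin{lemma}\label{lem:W}
$W=\cO(1)$.
\end{lemma}
\begin{proof}
Expand
\[
\E\tr\,(WW^\top)^k=\frac1N\sum_{i_1,j_1,\dots,i_k,j_k}\E\big[W_{i_1j_1}W_{i_2j_1}W_{i_2j_2}\cdots W_{i_kj_k}W_{i_1j_k}\big].
\]
A term involving $e$ distinct entries vanishes unless each occurs at least twice, so by \eqref{eq:entries} its modulus is at most $C_kN^{-e}$. These entries are the edges of a connected bipartite graph on the row and column indices used, and this graph has at most $e+1$ vertices. There are thus at most $C_kN^{e+1}$ such terms, and the expectation is bounded.
\end{proof}

\begin{lemma}\label{lem:quad}
If the matrix $Y=\cO(1)$ is independent of $w_i$, then
\[
w_i^\top Yw_i=\tr Y+o(1).
\]
\end{lemma}
\begin{proof}
Let $\widetilde W$ be a copy of $W$ independent of $Y$. Every diagonal entry of $\widetilde WY\widetilde W^\top$ has the law of $w_i^\top Yw_i$. So $w_i^\top Yw_i=\cO(1)$ by Lemma \ref{lem:W}, (R1) and (R2). Given $Y$, this quadratic form has mean $\tr Y=\cO(1)$ and variance
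\[
\mathrm{Var}(W_{11}^2)\sum_aY_{aa}^2+\frac1{N^2}\sum_{a<b}(Y_{ab}+Y_{ba})^2\le\Big(c_4\eps^2+\frac2N\Big)\tr YY^\top .
\]
The expectation of the right-hand side tends to $0$, and (R4) applies.
\end{proof}

\section{Rank-one expansion and a limit theorem for words}\label{sec:words}

A \emph{word} $\omega$ is a finite, possibly empty, string in two letters $\sM$ and $\sA$. Substituting matrices $M$ and $A$ for the letters gives a matrix $\omega(M,A)$, the empty word giving $\Id$. Fix numbers $(\mu_r)_{r\ge1}$ and $(m_n)_{n\ge0}$ with $m_0=1$.

\subsection{Non-crossing partitions}

\begin{definition}\label{def:Gamma}
Write $\omega$ around a circle. A set of positions \emph{separates} two other positions if it meets both arcs between them. Let $\NC(\omega)$ be the set of partitions of the $\sM$-positions in which no block separates two elements of another block. For $\pi\in\NC(\omega)$, let $\pi^*$ be the partition of the $\sA$-positions in which two positions share a block exactly when no block of $\pi$ separates them. Set
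\[
\Gamma(\omega)=\sum_{\pi\in\NC(\omega)}\ \prod_{B\in\pi}\mu_{|B|}\prod_{B\in\pi^*}m_{|B|}.
\]
\end{definition}

For $\omega=(\sM\sA)^k$, these are the usual definitions of $\NC_k$ and of the Kreweras complement. Clearly $\Gamma(\sA^n)=m_n$, and rotating a word does not change $\Gamma$.

\begin{lemma}\label{lem:block}
If $\omega$ begins with $\sM$, then
\begin{equation}\label{eq:block}
\Gamma(\omega)=\sum_{\omega=\sM\omega_1\cdots\sM\omega_r}\mu_r\prod_{j=1}^r\Gamma(\omega_j),
\end{equation}
the sum being over all $r\ge1$ and all words $\omega_1,\dots,\omega_r$ giving such a factorisation.
\end{lemma}
\begin{proof}
A factorisation amounts to a set $V$ of $r$ positions of $\sM$ which includes the first one. Consider the $\pi\in\NC(\omega)$ having $V$ as a block. The set $V$ separates two positions exactly when they lie in different words $\omega_j$. Hence every other block of $\pi$, and every block of $\pi^*$, lies inside a single $\omega_j$. A subset of $\omega_j$ never separates two positions outside $\omega_j$, and separation inside $\omega_j$ means the same on the circle of $\omega$ as on that of $\omega_j$. So $\pi$ consists of $V$ and arbitrary partitions $\pi_j\in\NC(\omega_j)$, and $\pi^*$ is the union of the $\pi_j^*$. These $\pi$ contribute $\mu_r\prod_j\Gamma(\omega_j)$.
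\end{proof}

\subsection{Traces of words}
Traces obey the same recursion, up to $o(1)$.

\begin{proposition}\label{prop:words}
Let $A=\cO(1)$ be a random matrix and $u$ a random vector, with $(A,u)$ independent of $W$. For a Borel function $g$, put
\[
t_i=g(\langle w_i,u\rangle),\qquad M=\sum_{i=1}^Nt_iw_iw_i^\top .
\]
Suppose that $t_1=\cO(1)$ and that, for all $r,n\ge1$,
\[
\frac1N\sum_{i=1}^Nt_i^r=\mu_r+o(1),\qquad \tr A^n=m_n+o(1).
\]
Then $\tr\omega(M,A)=\Gamma(\omega)+o(1)$ for every word $\omega$.
\end{proposition}
\begin{proof}
Let $M_i=M-t_iw_iw_i^\top$. The pair $(M_i,A)$ is independent of $w_i$. Both $M$ and $M_i$ have the form $W^\top TW$ with $T=\cO(1)$ diagonal, so both are $\cO(1)$ by Lemma \ref{lem:W}. The rows are exchangeable, so all estimates below are uniform in $i$.

We induct on the number of letters $\sM$ in $\omega$. If there are none, the claim is a hypothesis. Otherwise we may rotate $\omega$ so that $\omega=\sM\omega'$, and then
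\[
\tr\omega(M,A)=\frac1N\sum_{i=1}^Nt_i\,w_i^\top\omega'(M,A)\,w_i .
\]
Substituting $M=M_i+t_iw_iw_i^\top$ in $\omega'$ and multiplying out gives the exact identity
\begin{equation}\label{eq:expansion}
\tr\omega(M,A)=\sum_{\omega=\sM\omega_1\cdots\sM\omega_r}\ \frac1N\sum_{i=1}^Nt_i^r\prod_{j=1}^rw_i^\top\omega_j(M_i,A)\,w_i .
\end{equation}
Each factor satisfies
\[
w_i^\top\omega_j(M_i,A)\,w_i=\tr\omega_j(M_i,A)+o(1)=\tr\omega_j(M,A)+o(1)=\Gamma(\omega_j)+o(1).
\]
The first step is Lemma \ref{lem:quad}. For the second, replace the factors $M_i$ by $M$ one at a time. Each replacement adds a matrix which is $\cO(1)$ and has rank at most one, so (R3) applies. The third step is the induction hypothesis.

By (R1) and the hypothesis on the $t_i$, the right-hand side of \eqref{eq:expansion} therefore equals the right-hand side of \eqref{eq:block} up to $o(1)$.
\end{proof}

\section{Application to feed-forward networks}\label{sec:application}

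\subsection{Forward propagation}
To apply Proposition \ref{prop:words} we need the familiar fact that the preactivations are asymptotically Gaussian. As usual (see e.g.\ \cite{Hanin}), we condition on the preceding layers, that is, on $\cF_\ell=\sigma(W_0,\dots,W_{\ell-1})$. Write $\kappa_n$ for the $n$-th cumulant. For a fixed vector $u$, additivity of cumulants gives
\begin{equation}\label{eq:cumulants}
\kappa_n(\langle w_1,u\rangle)=N\kappa_n(W_{11})\cdot\frac1N\sum_{j=1}^Nu_j^n .
\end{equation}
The factor $N\kappa_n(W_{11})$ is $0$ for $n=1$ and $1$ for $n=2$. For $n\ge3$ it is $\cO(\eps^{n-2})$, by \eqref{eq:entries} and the bound $|\kappa_n(W_{11})|\le C_n\E|W_{11}|^n$.

\begin{lemma}\label{lem:forward}
Let $\ell\ge0$ and $h=\Phi_\ell(\bx)$. For every polynomial $f$,
\begin{enumerate}
\item[(a)] $\E[f(h_1)\mid\cF_\ell]=\E f(X_\ell)+o(1)$;
\item[(b)] $h_1=\cO(1)$ and $\frac1N\sum_if(h_i)=\E f(X_\ell)+o(1)$.
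\end{enumerate}
\end{lemma}
\begin{proof}
For $\ell=0$, part (a) is Assumption \ref{ass:x}.

Suppose that (a) holds at level $\ell$. Taking even powers for $f$ shows that $h_1=\cO(1)$. Given $\cF_\ell$ the $h_i$ are i.i.d., so $\frac1N\sum_if(h_i)-\E[f(h_1)\mid\cF_\ell]$ has second moment at most $\E f(h_1)^2/N$. It is also $\cO(1)$, so (R4) gives (b).

Suppose that (b) holds at level $\ell$, and apply \eqref{eq:cumulants} to $u=\varphi_{\ell+1}(h)$. Given $\cF_{\ell+1}$, the second cumulant of $[\Phi_{\ell+1}(\bx)]_1$ is $K_{\ell+1}+o(1)$ and all the others are $\cO(\eps)$. Moments are polynomials in cumulants, so (a) holds at level $\ell+1$.
\end{proof}

\subsection{Moments of the Jacobian}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By the chain rule,
\begin{equation}\label{eq:chain}
\bJ_0=\Id,\qquad \bJ_{\ell+1}=D_{\ell+1}W_\ell\,\bJ_\ell,
\end{equation}
where $D_{\ell+1}$ is the diagonal matrix with entries $\varphi'_{\ell+1}([\Phi_\ell(\bx)]_i)$. Lemmas \ref{lem:W} and \ref{lem:forward} show that $\bJ_\ell=\cO(1)$ for every $\ell$.

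We prove by induction on $\ell$ that $\tr(\bJ_\ell\bJ_\ell^\top)^k=m_{k,\ell}+o(1)$ for all $k$. This is trivial for $\ell=0$. For the inductive step, take
\[
W=W_\ell,\qquad A=\bJ_\ell\bJ_\ell^\top,\qquad u=\varphi_\ell(\Phi_{\ell-1}(\bx)),\qquad g=(\varphi'_{\ell+1})^2,
\]
with $u=\bx$ if $\ell=0$. The pair $(A,u)$ is $\cF_\ell$-measurable, hence independent of $W$. By Lemma \ref{lem:forward} and the induction hypothesis, Proposition \ref{prop:words} applies with $\mu_r=\mu_{r,\ell+1}$ and $m_n=m_{n,\ell}$. Since $M=W_\ell^\top D_{\ell+1}^2W_\ell$,
\[
\tr(\bJ_{\ell+1}\bJ_{\ell+1}^\top)^k=\tr(MA)^k=\Gamma\big((\sM\sA)^k\big)+o(1)=m_{k,\ell+1}+o(1).\qedhere
\]
\end{proof}

\subsection{The condition on the input}\label{sec:input}
Suppose that $\langle\bx,\bx\rangle/N\to x^2$. By \eqref{eq:cumulants}, for $n\ge3$,
\[
|\kappa_n([W_0\bx]_1)|\le C_n\big(\eps\max_j|[\bx]_j|\big)^{n-2}\,\langle\bx,\bx\rangle/N,
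\]
and the left-hand side vanishes for dense Gaussian weights. This proves the two sufficient conditions for Assumption \ref{ass:x} given in the introduction.

The normalisation of $\bx$ alone is not enough. Take $p_N=1$, $Z_0=\pm1$, $\bx=(\sqrt N,0,\dots,0)$ and $\varphi_1(t)=t^3$. Then $\bJ_1=3W_0$, so $\tr\bJ_1\bJ_1^\top=9$, whereas $m_{1,1}=27$.

\begin{remark}
For the symmetric weights of \cite{MHS}, Assumption \ref{ass:x} is necessary for the theorem to hold for all polynomial activations. Let $w$ be a row of $W_0$ and $h=\langle w,\bx\rangle$. The case $k=L=1$ gives $\E[\varphi_1'(h)^2|w|^2]\to\E\varphi_1'(X_0)^2$. Squares span the polynomials, so $\E[h^n|w|^2]\to\E X_0^n$ for all $n$. Expanding $h^{2n}$ and using symmetry and $\E W_{11}^{2a+2}\ge\E W_{11}^{2a}\,\E W_{11}^2$, we get $\E h^{2n}\le\E[h^{2n}|w|^2]$, whence $h=\cO(1)$. As $|w|^2=1+o(1)$ by Lemma \ref{lem:quad}, it follows that $\E h^n\to\E X_0^n$.
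\end{remark}

\section{Extensions to rates, kernels and non-polynomial activations}\label{sec:ext}

\subsection{Rates of convergence}\label{sec:rates}
Rule (R4) was used twice. Each use can be replaced by a classical moment inequality, valid for $q\ge2$.

The first is \cite[Lemma 2.7]{BS}: if $\xi\in\bR^N$ has i.i.d.\ centred entries of variance $1$ and $Y$ is deterministic, then
\[
\E|\xi^\top Y\xi-\Tr Y|^q\le C_q\Big(\big(\E\xi_1^4\,\Tr YY^\top\big)^{q/2}+\E|\xi_1|^{2q}\,\Tr(YY^\top)^{q/2}\Big).
\]
With $\xi=\sqrt Nw_i$ and \eqref{eq:entries}, this gives
\[
\|w_i^\top Yw_i-\tr Y\|_q^q\le C_q'(\eps^q+\eps^{2q-2})\|Y\|_q^q
\]
for $Y$ independent of $w_i$. So the error in Lemma \ref{lem:quad} is $\cO(\eps)$.

The second is the Marcinkiewicz--Zygmund inequality $\|\frac1N\sum_i\xi_i\|_q\le C_qN^{-1/2}\|\xi_1\|_q$ for i.i.d.\ centred $\xi_i$. Applied given $\cF_\ell$, it shows that passing from (a) to (b) in Lemma \ref{lem:forward} costs $\cO(N^{-1/2})$.

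All other errors introduced in the proofs are already $\cO(\eps)$. Hence, \emph{if each moment in Assumption \ref{ass:x} converges with error $\cO(\eps)$, then Lemma \ref{lem:forward} and Theorem \ref{thm:main} hold with error $\cO((Np_N)^{-1/2})$ in every $L^q$.}

\subsection{Gaussian process limit and neural tangent kernel}
Now let the input dimension $N_0$ be fixed, and let $W_0$ be an $N\times N_0$ matrix of i.i.d.\ copies of $Z_0$. The matrices $W_1,W_2,\dots$ are as before. Set $X_0(\bx)=[W_0\bx]_1$, and for $\ell\ge1$ let $X_\ell$ be the centred Gaussian process on $\bR^{N_0}$ with covariance
\[
K_\ell(\bx,\by)=\E\big[\varphi_\ell(X_{\ell-1}(\bx))\,\varphi_\ell(X_{\ell-1}(\by))\big].
\]
Define $\dot K_\ell$ by the same formula with $\varphi_\ell'$ in place of $\varphi_\ell$. For fixed $\bx,\by$, the neural tangent kernel \cite{JGH} is the matrix
\[
[\Theta_L]_{ij}=\sum_{\ell=0}^L\sigma_\ell^2\sum_{a,b}\frac{\partial[\Phi_L(\bx)]_i}{\partial[W_\ell]_{ab}}\,\frac{\partial[\Phi_L(\by)]_j}{\partial[W_\ell]_{ab}},\qquad\sigma_0^2=1,\quad\sigma_\ell^2=\frac1N\ \ (\ell\ge1).
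\]
Put $\Theta_0^\infty=\langle\bx,\by\rangle$ and $\Theta_\ell^\infty=K_\ell(\bx,\by)+\dot K_\ell(\bx,\by)\Theta_{\ell-1}^\infty$.

\begin{theorem}\label{thm:kernels}
Fix $L,d\ge1$. The processes $[\Phi_L]_1,\dots,[\Phi_L]_d$ converge jointly, in finite-dimensional distributions, to independent copies of $X_L$. Moreover,
\[
\E\sum_{i,j\le d}\big([\Theta_L]_{ij}-\delta_{ij}\Theta_L^\infty\big)^2\le\frac{Cd^2}{Np_N},
\]
with $C$ independent of $d$ and $N$.
\end{theorem}

For Gaussian $W_0$ these are the limits in \cite[Theorems 1 and 2]{MHS}. Those statements need a correction in the first layer, where no central limit theorem operates: $W_0$ must be left unmasked when $p_N\to0$, and its law must enter through $X_0$, as in \cite{Hanin}. For example, if $N_0=1$, $\bx=1$, $Z_0=\pm1$ and $\varphi_1(t)=t^2$, then $[\Phi_1(\bx)]_1$ has variance $1$, or $1/p_N$ if $W_0$ is masked, while the Gaussian kernel gives $3$.

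\begin{proof}
Lemma \ref{lem:forward} holds jointly for inputs $\bx^1,\dots,\bx^s$, with $h_i=([\Phi_\ell(\bx^a)]_i)_{a\le s}$, with $f$ a polynomial in $s$ variables, and with error $\cO(\eps)$. Indeed, (a) is exact for $\ell=0$, and \eqref{eq:cumulants} holds for joint cumulants with $u_j^{a_1}\cdots u_j^{a_n}$ in place of $u_j^n$. The induction is otherwise unchanged, with errors as in Section \ref{sec:rates}. At level $L$, conditional independence gives
\[
\E\prod_{i\le d}f_i(h_i)=\E\prod_{i\le d}\E[f_i(h_1)\mid\cF_L]\longrightarrow\prod_{i\le d}\E f_i\big(X_L(\bx^1),\dots,X_L(\bx^s)\big)
\]
for all polynomials $f_i$. The first claim follows by the method of moments.

For the second, the chain rule gives, as in \cite{JGH}, $\Theta_0=\langle\bx,\by\rangle\Id$ and
\[
\Theta_\ell=\frac1N\big\langle\varphi_\ell(\Phi_{\ell-1}(\bx)),\varphi_\ell(\Phi_{\ell-1}(\by))\big\rangle\Id+W_\ell YW_\ell^\top,\qquad Y=D_\ell(\bx)\Theta_{\ell-1}D_\ell(\by).
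\]
Here $Y$ is independent of $W_\ell$, and the coefficient of $\Id$ is $K_\ell(\bx,\by)+\cO(\eps)$. Suppose inductively that $\Theta_{\ell-1}=\cO(1)$ and $[\Theta_{\ell-1}]_{ii}=\Theta_{\ell-1}^\infty+\cO(\eps)$ uniformly in $i$. Then $Y$ and $\Theta_\ell$ are $\cO(1)$, and
\[
\tr Y=\frac1N\sum_i[D_\ell(\bx)]_{ii}[D_\ell(\by)]_{ii}[\Theta_{\ell-1}]_{ii}=\dot K_\ell(\bx,\by)\Theta_{\ell-1}^\infty+\cO(\eps).
\]
Lemma \ref{lem:quad}, with error $\cO(\eps)$, yields $[\Theta_\ell]_{ii}=\Theta_\ell^\infty+\cO(\eps)$ and closes the induction. Finally, for $i\ne j$,
\[
\E[\Theta_\ell]_{ij}^2=\E(w_i^\top Yw_j)^2=N^{-1}\E\tr YY^\top\le C\eps^2.\qedhere
\]
\end{proof}

\subsection{Non-polynomial activations}
Return to the setting of Theorem \ref{thm:main}. Call a Borel function \emph{tame} if it is polynomially bounded and continuous almost everywhere. Suppose that all $\varphi_\ell$ and $\varphi'_\ell$ are tame and all $K_\ell$ are positive, and define $\bJ_L$ by \eqref{eq:chain}. Then the theorem still holds. This covers ReLU networks with $x\neq0$, for which \cite{MHS} gives numerical evidence.

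Only Lemma \ref{lem:forward} needs to be revisited. Suppose that (a) holds at level $\ell$ for polynomials. Every subsequence then has a further subsequence along which, almost surely, all conditional moments of $h_1$ converge to those of $X_\ell$. Along it the conditional law of $h_1$ converges weakly to that of $X_\ell$, which has a density. Uniform integrability gives $\E[f(h_1)\mid\cF_\ell]\to\E f(X_\ell)$ for every tame $f$. This convergence therefore holds in probability along the whole sequence, and (R4) gives (a) for tame $f$. Powers of tame functions are tame, so the rest of the proof applies unchanged.

\end{document}
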